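\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\la}{\lambda}
\newcommand{\z}{{\vec z}}
\newcommand{\w}{{\vec w}}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\Weyl}{\mathbb{W}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\st}{\mathfrak{m}}
\newcommand{\Psil}{\Psi^{\ell}}
\newcommand{\Psir}{\Psi^{r}}
\newcommand{\Vand}{\mathbf{V}}
\newcommand{\Qb}{\mathbf{Q}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
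\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A short proof of the $q$-Hahn Plancherel theorem]{A short proof of the Plancherel theorem\\ for the $q$-Hahn particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin, Corwin, Petrov, and Sasamoto proved a Plancherel isomorphism theorem for the Bethe ansatz eigenfunctions of Povolotsky's $q$-Hahn particle system. We give a short proof of it. One inversion formula follows from a recursion which removes a single particle and yields the orthogonality and the norms together. The other follows by counting dimensions. The proof uses only Cauchy's formula and linear algebra, and it holds for all complex $q$ and $\nu$ in the open unit disc. The spectral biorthogonality, an ingredient of the original proof, is recovered as a consequence.
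\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Fourier transform identifies finitely supported functions on $\Z$ with Laurent polynomials, and Cauchy's formula inverts it. For $k$ interacting particles solvable by the coordinate Bethe ansatz, each monomial is replaced by a sum of $k!$ monomials with rational coefficients. There are still natural candidates for the direct and inverse transforms, but it is no longer evident that they invert each other.

For the $q$-Hahn system of Povolotsky \cite{Pov}, this is the main theorem of Borodin, Corwin, Petrov, and Sasamoto \cite{BCPS}. It shows that the Bethe ansatz is complete, and it solves the Kolmogorov equations of the system for general initial data. In \cite{BCPS} the two compositions of the transforms are treated by two long and unrelated arguments. We show that one of them needs only a brief induction on $k$, and that the other needs no further integration.

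\subsection{Main results}\label{sub:main}

Fix $k\ge1$ and complex numbers $q,\nu$ with $|q|<1$ and $|\nu|<1$. If $\nu=0$, then $\nu^{-1}$ means $\infty$. Let $\Weyl^k=\{\n\in\Z^k\colon n_1\ge\dots\ge n_k\}$, and let $\Wc^k$ be the space of finitely supported complex functions on $\Weyl^k$. Put
\[
\Xi(z)=\frac{1-z}{1-\nu z},\qquad \xi_j=\Xi(z_j),
\]
and let $\Cc^k$ be the space of symmetric Laurent polynomials in $\xi_1,\dots,\xi_k$, viewed as functions of $\z=(z_1,\dots,z_k)$. The left and right eigenfunctions are\footnote{In \cite{BCPS} the right eigenfunction is written with $q^{-1}$ in the cross-terms and a prefactor $q^{k(k-1)/2}$. Multiplying each cross-term by $q$ gives \eqref{Psir}. The space $\Cc^k$ is denoted there by $\Cc^k_z$.}
\begin{align}
\Psil_\z(\n)&=\sum_{\sigma\in S(k)}\prod_{B<A}\frac{z_{\sigma(A)}-qz_{\sigma(B)}}{z_{\sigma(A)}-z_{\sigma(B)}}\prod_{j=1}^k\xi_{\sigma(j)}^{-n_j},\label{Psil}\\
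\Psir_\z(\n)&=(q-1)^k\,\st(\n)\sum_{\sigma\in S(k)}\prod_{A<B}\frac{z_{\sigma(A)}-qz_{\sigma(B)}}{z_{\sigma(A)}-z_{\sigma(B)}}\prod_{j=1}^k\xi_{\sigma(j)}^{n_j},\label{Psir}
\end{align}
where $S(k)$ is the symmetric group and
\[
\st(\n)=\prod_{x\in\Z}\frac{(\nu;q)_{c_x}}{(q;q)_{c_x}},\qquad c_x=\#\{i\colon n_i=x\},\qquad (a;q)_c=\prod_{j=0}^{c-1}(1-aq^j).
\]
The direct transform of $f\in\Wc^k$ and the inverse transform of $G\in\Cc^k$ are
\begin{align}
(\Fc f)(\z)&=\sum_{\n\in\Weyl^k}f(\n)\Psir_\z(\n),\label{F}\\
(\Jc G)(\n)&=\oint_{\ga_1}\frac{dz_1}{2\pi\ii}\cdots\oint_{\ga_k}\frac{dz_k}{2\pi\ii}\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\prod_{j=1}^k\frac{\xi_j^{-n_j}}{(1-z_j)(1-\nu z_j)}\,G(\z),\label{J}
\end{align}
with nested contours as in Definition \ref{def:contours}. We prove the following statements, which are the five main results listed in \cite[\S1.1]{BCPS}.

\begin{enumerate}[\bf1.]
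\item \textbf{(Plancherel formulas)} $\Jc\Fc$ is the identity on $\Wc^k$, and $\Fc\Jc$ is the identity on $\Cc^k$ (Theorems \ref{thm:spatial} and \ref{thm:spectral}).
\item \textbf{(Plancherel isomorphism)} The transforms match the bilinear pairings of the two spaces, after an exchange of left and right eigenfunctions (Corollary \ref{cor:iso}).
\item \textbf{(Completeness)} Every $f\in\Wc^k$ is a superposition of left eigenfunctions, and also of right ones (Corollary \ref{cor:complete}).
\item \textbf{(Spatial biorthogonality)} $\{\Psil(\n)\}$ and $\{\Psir(\n)\}$ are dual bases of $\Cc^k$ (Corollary \ref{cor:complete}).
\item \textbf{(Spectral biorthogonality)} For $0<q<1$ and $0\le\nu<1$, the sum $\sum_\n\Psir_\z(\n)\Psil_\w(\n)$ acts on test functions as an explicit combination of delta functions (Theorem \ref{thm:biorth}).
\end{enumerate}

In \cite{BCPS} it is assumed that $0\le\nu<1$, and for the second Plancherel formula also that $0<q<1$. Statements 1--4 are proved here without these restrictions.

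\subsection{Earlier proofs and related work}\label{sub:earlier}

The proof of $\Jc\Fc=\mathrm{Id}$ in \cite[\S3.3]{BCPS} treats each permutation in \eqref{Psir} separately. Shrinking and expanding contours gives inequalities attached to its running maxima and minima, and a combinatorial study of its diagram turns them into orthogonality. The norms are then found from the Hall--Littlewood symmetrization identity and a further nested integral. The formula $\Fc\Jc=\mathrm{Id}$ is deduced from the spectral biorthogonality, whose proof \cite[\S4]{BCPS} uses a commuting family of transition operators and an approximation argument. The case $\nu=0$ had been settled in \cite{BCPS0}, using the PT-symmetry of the generator.

Borodin \cite{Bor} connected the spectral biorthogonality with a Cauchy identity coming from the Yang--Baxter equation. Borodin and Petrov \cite[\S7]{BP} proved an inhomogeneous Plancherel theorem, following \cite{BCPS} for the spatial half and \cite{Bor} for the spectral half. The coloured version of Borodin and Wheeler \cite{BW} relies on monomial expansions and a nonsymmetric Cauchy identity.

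The closest precedent for our first step is the work of Korhonen and Lee \cite[\S2.2]{KL} on the case $\nu=0$, extended to inhomogeneous rates by Wang and Waugh \cite{WW}. Korhonen and Lee prove the off-diagonal vanishing by induction, grouping permutations by the variable attached to an extreme particle and integrating that variable out. They compute the norms separately. We use the same grouping, together with the contour moves of \cite{BCPS}. For $\nu\ne0$ the integration leaves a nonsymmetric factor in the other variables, so the induction does not close directly. Our observation is that this factor is only ever evaluated on a geometric progression. The resulting constants telescope, and their sum gives the norm.

Our second step rests on a degree bound (Lemma \ref{lem:degree}) which is standard for trigonometric weight functions, see Tarasov and Varchenko \cite[Lemma A.1]{TV}. For generic inhomogeneities those functions are known to form biorthogonal bases in spaces of symmetric polynomials of bounded degree \cite{TV}, \cite{Tar}. We use the bound to deduce $\Fc\Jc=\mathrm{Id}$ from $\Jc\Fc=\mathrm{Id}$.

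Thus the Plancherel theorem is obtained without the combinatorics of permutations, the symmetrization and Cauchy summation identities, the transition operators, or any infinite series. No result of the papers above is used in our proofs.

\subsection{Outline}

In \S\ref{sec:def} we record the degree bound and fix the contours and pairings. The Plancherel theorem and its corollaries are proved in \S\ref{sec:planch}, and nothing after that section is needed for the two Plancherel formulas. In \S\ref{sec:biorth} we deduce the spectral biorthogonality. In \S\ref{sec:app} we check that our pairing on $\Cc^k$ equals the sum over partitions by which it is introduced in \cite{BCPS}.

\section{Eigenfunctions, contours, and pairings}\label{sec:def}

\subsection{Left and right eigenfunctions}

Let $R_\n(\z)$ denote the sum over $S(k)$ in \eqref{Psir}, and put $\n^*=(-n_k,\dots,-n_1)$. Reversing the order of $\sigma(1),\dots,\sigma(k)$ in \eqref{Psil}, we get
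\begin{equation}\label{PsiR}
\Psil(\n)=R_{\n^*},\qquad \Psir(\n)=(q-1)^k\st(\n)R_\n,\qquad \st(\n^*)=\st(\n)\ne0.
\end{equation}

\begin{lemma}\label{lem:degree}
The function $R_\n$ belongs to $\Cc^k$, and in each of its monomials the exponent of every $\xi_j$ lies between $n_k$ and $n_1$.
\end{lemma}
\begin{proof}
The map $\Xi$ is an involution, so $z_j=\Xi(\xi_j)$ and
\begin{equation}\label{cross}
\frac{z_A-qz_B}{z_A-z_B}=\frac{(1-\xi_A)(1-\nu\xi_B)-q(1-\xi_B)(1-\nu\xi_A)}{(\nu-1)(\xi_A-\xi_B)}.
\end{equation}
Hence $(\xi_1\cdots\xi_k)^{-n_k}R_\n\prod_{A<B}(\xi_A-\xi_B)$ is an antisymmetric polynomial of degree at most $n_1-n_k+k-1$ in each $\xi_j$. It is divisible by $\prod_{A<B}(\xi_A-\xi_B)$, and the division lowers each degree by $k-1$.
\end{proof}

\subsection{Contours}\label{sub:contours}

All contours are simple, closed, piecewise smooth, and positively oriented.

\begin{definition}\label{def:contours}
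Contours $\ga_1,\dots,\ga_k$ are \emph{nested} if each has $1$ inside and $\nu^{-1}$ outside, and $q\ga_B$ lies inside $\ga_A$ whenever $A<B$. A contour $\ga$ is \emph{large} if it has $1$ and $q\ga$ inside and $\nu^{-1}$ outside. For example, the circle $|z|=\rho$ is large when $1<\rho<|\nu|^{-1}$.
\end{definition}

The integral \eqref{J} is the same for all nested contours. Indeed, integrate in the order $z_k,\dots,z_1$. When $z_j$ is reached, the integrand is rational in $z_j$. Its finite poles are among $1,q,\dots,q^{k-j}$, which lie inside $\ga_j$, and $\nu^{-1}$ and $z_A/q$ with $A<j$, which lie outside. So the same residues are collected for every choice. In particular, all the $\ga_j$ may be replaced by one large contour $\ga$. With the notation
\[
K(\z)=\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B},\qquad d\omega(z)=\frac{dz}{2\pi\ii\,(1-z)(1-\nu z)},\qquad \xi^{\n}=\prod_j\xi_j^{n_j},
\]
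and $d\omega(\z)=\prod_j d\omega(z_j)$, this gives
\begin{equation}\label{Jlarge}
(\Jc G)(\n)=\oint_{\ga^k}K(\z)\,\xi^{-\n}\,G(\z)\,d\omega(\z).
\end{equation}

\subsection{Bilinear pairings}

Set
\begin{equation}\label{pairing}
\langle f,g\rangle_{\Wc}=\sum_{\n\in\Weyl^k}f(\n)g(\n),\qquad
\langle F,G\rangle_{\Cc}=\frac1{k!}\oint_{\ga^k}\prod_{A\ne B}\frac{z_A-z_B}{z_A-qz_B}\,F(\z)G(\z)\,d\omega(\z),
\end{equation}
where $\ga$ is a large contour. If $G$ is symmetric and continuous on $\ga^k$, then the $k!$ terms of \eqref{Psil} contribute equally to its pairing with $\Psil(\n)$. Therefore
\begin{equation}\label{Jpair}
\langle G,\Psil(\n)\rangle_\Cc=\oint_{\ga^k}K(\z)\,\xi^{-\n}\,G(\z)\,d\omega(\z),
\end{equation}
which for $G\in\Cc^k$ equals $(\Jc G)(\n)$.

\section{Plancherel formulas}\label{sec:planch}

\subsection{The spatial Plancherel formula}

\begin{theorem}\label{thm:spatial}
The composition $\Jc\Fc$ is the identity on $\Wc^k$. Equivalently, for all $\n,\m\in\Weyl^k$,
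\begin{equation}\label{orth}
I_k(\n,\m):=(\Jc R_\m)(\n)=\frac{\mathbf 1_{\n=\m}}{(q-1)^k\,\st(\n)}.
\end{equation}
\end{theorem}

In this subsection $\ga$ is a circle $|z|=\rho$ with $1<\rho<|\nu|^{-1}$. We need two forms of Cauchy's formula. First, if $\phi$ is holomorphic on and outside $\ga$, including at $\infty$, then taking the residue at $\nu^{-1}$ gives
\begin{equation}\label{outside}
\oint_\ga\phi(z)\,d\omega(z)=\frac{\phi(\nu^{-1})}{\nu-1}.
\end{equation}
Second, if $|a|<\rho$ and $H$ is holomorphic on the closed polydisc $|z_1|,\dots,|z_p|\le\rho$, then
\begin{equation}\label{inside}
\oint_{\ga^p}K(z_1,\dots,z_p)\,H(z_1,\dots,z_p)\prod_{j=1}^p\frac{dz_j}{2\pi\ii\,(z_j-a)}=H(q^{p-1}a,\dots,qa,a).
\end{equation}
Indeed, the only pole in $z_p$ inside $\ga$ is $a$. Taking the residue there multiplies each remaining $\frac1{z_j-a}$ by $\frac{z_j-a}{z_j-qa}$. This leaves an integral of the same form, with $p-1$ and $qa$ in place of $p$ and $a$.

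\begin{lemma}\label{lem:rec}
Let $\n'$ and $\m'$ be obtained from $\n,\m\in\Weyl^k$ by deleting the last coordinate, and let $c=\#\{i\colon n_i=n_k\}$. Then, with $I_0=1$,
\begin{equation}\label{rec}
I_k(\n,\m)=\mathbf 1_{n_k=m_k}\,\frac{1-q^c}{(q-1)(1-\nu q^{c-1})}\,I_{k-1}(\n',\m').
\end{equation}
\end{lemma}
\begin{proof}
We use \eqref{Jlarge}. Adding the same integer to all coordinates of $\n$ and $\m$ changes neither side, so let $m_k=0$. By Lemma \ref{lem:degree}, $R_\m$ and $R_{\m'}$ are then polynomials in the $\xi_j$, and so are holomorphic for $|z_j|\le\rho$. If $n_k<0$, the factor $\xi_k^{-n_k}$ cancels the pole at $z_k=1$. There is no other pole in $z_k$ inside $\ga$, and $I_k(\n,\m)=0$. Assume from now on that $n_k\ge0$.

\smallskip\noindent\textbf{I. Removing one variable.}
Group the terms of $R_\m$ by $i=\sigma(k)$, and let $\z^{\,(i)}$ be $\z$ with $z_i$ deleted. The $i$-th group equals $R_{\m'}(\z^{\,(i)})\prod_{j\ne i}\frac{z_j-qz_i}{z_j-z_i}$. Its factors with $j<i$ cancel against $K(\z)$, so
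\[
K(\z)R_\m(\z)=\sum_{i=1}^kK(\z^{\,(i)})\,R_{\m'}(\z^{\,(i)})\prod_{j>i}\frac{qz_i-z_j}{z_i-qz_j}.
\]
In the $i$-th term, integrate over $z_i$ first. Since $n_i\ge0$, formula \eqref{outside} applies and gives
\[
\oint_\ga\Big(\frac{1-\nu z_i}{1-z_i}\Big)^{n_i}\prod_{j>i}\frac{qz_i-z_j}{z_i-qz_j}\,d\omega(z_i)=\frac{\mathbf 1_{n_i=0}}{\nu-1}\prod_{j>i}h(z_j),\qquad h(z):=\frac{q-\nu z}{1-q\nu z}.
\]
If $n_k>0$, every term vanishes, as claimed. If $n_k=0$, the surviving terms have $i=k-p$ with $0\le p<c$, and deleting such a coordinate $n_i$ from $\n$ leaves $\n'$. Rename the remaining variables $z_1,\dots,z_{k-1}$, keeping their order. Then
\begin{equation}\label{withh}
I_k(\n,\m)=\frac1{\nu-1}\sum_{p=0}^{c-1}\oint_{\ga^{k-1}}K(\z)\,\xi^{-\n'}R_{\m'}(\z)\prod_{j=k-p}^{k-1}h(z_j)\,d\omega(\z).
\end{equation}

\smallskip\noindent\textbf{II. Replacing $h$ by constants.}
Without the factors $h$, each integral in \eqref{withh} would be $I_{k-1}(\n',\m')$. The last $p$ coordinates of $\n'$ are zero, and $h$ is holomorphic for $|z|\le\rho$. So, with or without these factors, the integral over the last $p$ variables has the form \eqref{inside} with $a=1$. The factors therefore just multiply the integral by $t_p=h(1)h(q)\cdots h(q^{p-1})$. Here $t_0=1$, and for $p\ge1$,
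\[
t_p=\frac{(1-\nu)(q-\nu)q^{p-1}}{(1-\nu q^{p-1})(1-\nu q^p)}=\frac{1-\nu}{1-q}\left(\frac{1-q^{p+1}}{1-\nu q^{p}}-\frac{1-q^{p}}{1-\nu q^{p-1}}\right).
\]
Thus $t_0+\dots+t_{c-1}=\frac{(1-\nu)(1-q^c)}{(1-q)(1-\nu q^{c-1})}$, and \eqref{withh} becomes \eqref{rec}.
\end{proof}

Since $\st(\n)=\frac{1-\nu q^{c-1}}{1-q^c}\,\st(\n')$, the lemma gives \eqref{orth} by induction on $k$. This proves Theorem~\ref{thm:spatial}.

\begin{remark}
For $\nu=0$, the setting of \cite{KL}, the function $h$ is the constant $q$ and \eqref{inside} is not needed.
\end{remark}

\subsection{The spectral Plancherel formula}

\begin{theorem}\label{thm:spectral}
The transform $\Jc$ maps $\Cc^k$ to $\Wc^k$, and $\Fc\Jc$ is the identity on $\Cc^k$.
\end{theorem}
\begin{proof}
For $N\ge0$, let $\Wc_N\subset\Wc^k$ consist of the functions supported on the finite set
\[
\{\n\colon N\ge n_1\ge\dots\ge n_k\ge-N\}.
\]
Let $\Cc_N\subset\Cc^k$ consist of the Laurent polynomials with all exponents in $[-N,N]$. The symmetrized monomials form a basis of $\Cc_N$ indexed by the same set, so $\dim\Wc_N=\dim\Cc_N$. By Lemma \ref{lem:degree}, $\Fc$ maps $\Wc_N$ to $\Cc_N$. By Theorem \ref{thm:spatial} this map is injective, hence it is onto. So every $G\in\Cc^k$ equals $\Fc f$ for some $f\in\Wc^k$. Then $\Jc G=f$ and $\Fc\Jc G=G$.
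\end{proof}

In particular, the $R_\n$ form a basis of $\Cc^k$. By \eqref{PsiR}, so do the $\Psil(\n)$ and the $\Psir(\n)$. It then follows from \eqref{Jpair} that the pairing on $\Cc^k$ does not depend on the large contour.

\subsection{Isomorphism, completeness, and spatial biorthogonality}

Define an invertible operator on $\Wc^k$ by $(\Pc g)(\n)=(q-1)^{-k}\st(\n)^{-1}g(\n^*)$. By \eqref{PsiR}, the same formula takes $\Psir_\z$ to $\Psil_\z$.

\begin{corollary}\label{cor:iso}
For all $f,g\in\Wc^k$ and $F,G\in\Cc^k$,
\[
\langle f,g\rangle_\Wc=\langle\Fc f,\Fc\Pc g\rangle_\Cc,\qquad \langle F,G\rangle_\Cc=\langle\Jc F,\Pc^{-1}\Jc G\rangle_\Wc.
\]
\end{corollary}
\begin{proof}
By \eqref{PsiR}, $\Fc\Pc g=\sum_\n g(\n)\Psil(\n)$. So \eqref{Jpair} gives $\langle F,\Fc\Pc g\rangle_\Cc=\langle\Jc F,g\rangle_\Wc$. Take $F=\Fc f$ for the first identity, and $g=\Pc^{-1}\Jc G$ for the second.
\end{proof}

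\begin{corollary}\label{cor:complete}
We have $\langle\Psil(\n),\Psir(\m)\rangle_\Cc=\mathbf 1_{\n=\m}$. Every $f\in\Wc^k$ has the expansions
\[
f(\n)=\Big\langle\Psil(\n),\sum_\m f(\m)\Psir(\m)\Big\rangle_\Cc=\Big\langle\Psir(\n),\sum_\m f(\m)\Psil(\m)\Big\rangle_\Cc.
\]
\end{corollary}
\begin{proof}
The first claim is \eqref{orth} combined with \eqref{Jpair}. The expansions follow by linearity.
\end{proof}

Writing the pairing as in \eqref{pairing} or as in \eqref{strings} gives the four expansions of \cite[Corollary~3.10]{BCPS}.

\section{Spectral biorthogonality}\label{sec:biorth}

In this section $0<q<1$ and $0\le\nu<1$, as in \cite[\S4]{BCPS}. We write $d\z=\prod_j\frac{dz_j}{2\pi\ii}$ and $\sigma\z=(z_{\sigma(1)},\dots,z_{\sigma(k)})$, and put
\[
\Vand(\z)=\prod_{A<B}(z_A-z_B),\qquad \Qb(\z)=(-1)^{\frac{k(k-1)}2}\prod_{j=1}^k(1-z_j)(1-\nu z_j)\prod_{A\ne B}(z_A-qz_B).
\]
In this notation \eqref{pairing} reads
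\begin{equation}\label{pairQ}
\langle F,G\rangle_\Cc=\frac1{k!}\oint_{\ga^k}\frac{\Vand^2}{\Qb}\,FG\,d\z.
\end{equation}

\subsection{Formulation}

Let $\ga$ be a large contour. Let $\ga'$ be a contour with $\ga$ inside and $\nu^{-1}$ outside, such that $\max_\ga|\Xi|<\min_{\ga'}|\Xi|$. Let $U$ be a connected open neighborhood of the closed region between them, with $1,\nu^{-1}\notin U$.

\begin{theorem}\label{thm:biorth}
Suppose that $\Vand F$ and $\Vand G$ are holomorphic on $U^k$. Then
\begin{multline}\label{biorth}
\sum_{\n\in\Weyl^k}\left(\oint_{\ga^k}\Psir_\z(\n)\Vand(\z)F(\z)\,d\z\right)\left(\oint_{\ga^k}\Psil_\w(\n)\Vand(\w)G(\w)\,d\w\right)\\
=\oint_{\ga^k}\Qb(\z)F(\z)\sum_{\sigma\in S(k)}\sgn(\sigma)G(\sigma\z)\,d\z
\end{multline}
whenever the last integral converges absolutely, either as written or after its integrand is symmetrized. The series then converges absolutely.
\end{theorem}

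\begin{remark}
In \cite[Theorem 4.3]{BCPS} the hypothesis on $G$ is the same. The hypothesis on $F$ is stronger: $\Vand F\prod_j\xi_j^{-M}$ must be holomorphic in the whole closed exterior of $\ga$ for large $M$. That the right-hand side exists is assumed there tacitly. The assumption is needed, since for $F=G=1/\Vand$ and $k\ge2$ the integrand has double poles on $\ga^k$.
\end{remark}

\subsection{Expansion of holomorphic functions}

For $1<r<\nu^{-1}$, the set $\{z\colon|\Xi(z)|<r\}$ is a bounded disc containing $0$ and $1$, and its closure does not contain $\nu^{-1}$. By convexity, its boundary $\Gamma_r$ is a large contour.

\begin{proposition}\label{prop:expand}
Let $H$ be symmetric and holomorphic near $\Gamma_r^k$. With pairings computed over $\Gamma_r$,
\[
H=\sum_{\n\in\Weyl^k}\langle H,\Psil(\n)\rangle_\Cc\,\Psir(\n)=\sum_{\n\in\Weyl^k}\langle H,\Psir(\n)\rangle_\Cc\,\Psil(\n),
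\]
absolutely and uniformly on $\Gamma_r^k$.
\end{proposition}
\begin{proof}
By \eqref{PsiR}, the two series differ only by the substitution $\n\to\n^*$. Consider the first. In the variables $\xi_j$, the set $\Gamma_r^k$ is the torus $|\xi_j|=r$, and $d\omega(z_j)=\frac{d\xi_j}{2\pi\ii(\nu-1)\xi_j}$. So by \eqref{Jpair}, $(\nu-1)^k\langle H,\Psil(\n)\rangle_\Cc$ is the Laurent coefficient of $\xi^\n$ in $KH$. For some $\epsilon>0$ and some $C$ we therefore have the first of the bounds
\[
|\langle H,\Psil(\n)\rangle_\Cc|\le C\prod_jr^{-n_j}e^{-2\epsilon|n_j|},\qquad \max_{\Gamma_r^k}|\Psir(\n)|\le C\prod_jr^{n_j}e^{\epsilon|n_j|}.
\]
The second bound holds on the $2^k$ tori $|\xi_j|=re^{\pm\epsilon j/k}$, because the cross-terms \eqref{cross} are bounded there and $\st$ takes finitely many values. The maximum principle in each $\xi_j$ carries it over to $\Gamma_r^k$. So the series converges absolutely and uniformly.

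Let $E$ be $H$ minus its sum. By Corollary \ref{cor:complete}, $E$ is orthogonal to every $\Psil(\n)$, and so to all of $\Cc^k$. Hence the continuous symmetric function $E\prod_{A\ne B}\frac{z_A-z_B}{z_A-qz_B}$ on the torus has all Fourier coefficients equal to zero. Thus $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:biorth}}

Let $f$ and $g$ be the averages of $\Vand F$ and $\Vand G$ over $S(k)$. After all three integrands are symmetrized, \eqref{biorth} reads
\begin{equation}\label{biorthsym}
\sum_{\n\in\Weyl^k}\left(\oint_{\ga^k}f\,\Psir(\n)\,d\z\right)\left(\oint_{\ga^k}g\,\Psil(\n)\,d\z\right)=k!\oint_{\ga^k}\frac{\Qb fg}{\Vand^2}\,d\z.
\end{equation}

We claim that $f/\Vand^2$ or $g/\Vand^2$ is holomorphic on $U^k$. This is trivial for $k=1$. For $k\ge2$, since $\Qb$ has no zeros on $\ga^k$, convergence of the last integral forces $fg=0$ on $\ga^k\cap\{z_1=z_2\}$. By the identity theorem, one of $f,g$ vanishes on the connected set $U^k\cap\{z_1=z_2\}$. Being symmetric, it then vanishes to second order on every hyperplane $z_A=z_B$, which proves the claim.

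All integrands in \eqref{biorthsym} are thus holomorphic on $U^k$. Choose $r$ with $\max_\ga|\Xi|<r<\min_{\ga'}|\Xi|$. By the maximum principle, $|\Xi|<r$ on and inside $\ga$, in particular at $0=\lim q^j$. Likewise $|\Xi|>r$ on and outside $\ga'$, in particular at $\infty$. So $1<r<\nu^{-1}$, the circle $\Gamma_r$ separates $\ga$ from $\ga'$, and we may replace $\ga$ by $\Gamma_r$ in \eqref{biorthsym}.

If $g/\Vand^2$ is holomorphic, apply Proposition \ref{prop:expand} to $H=k!\,\Qb g/\Vand^2$. By \eqref{pairQ}, we have $\langle H,\Psil(\n)\rangle_\Cc=\oint g\,\Psil(\n)\,d\z$. Multiplying the first expansion of $H$ by $f$ and integrating gives \eqref{biorthsym}. If instead $f/\Vand^2$ is holomorphic, multiply the second expansion of $H=k!\,\Qb f/\Vand^2$ by $g$ and integrate. \qed

\section{Appendix. The pairing on small contours}\label{sec:app}

In \cite[\S2.2]{BCPS} the pairing on $\Cc^k$ is written both as \eqref{pairing} and as a sum over partitions. The equality of the two forms is quoted there from \cite{BCPS0}, see also \cite[Proposition 3.2.1]{BC}. We include a direct proof, so that Corollaries \ref{cor:iso} and \ref{cor:complete} are established here in both forms. It uses the familiar device of expanding a Cauchy determinant into cycles, cf.\ \cite[\S3.1]{KKMST}.

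For a partition $\la=1^{m_1}2^{m_2}\cdots$ of $k$ with $\ell$ parts, let $\w\circ\la$ be the concatenation of the \emph{strings} $(w_j,qw_j,\dots,q^{\la_j-1}w_j)$, $1\le j\le\ell$. For $q\ne0$ the Plancherel measure is
\[
d\mathsf m_\la(\w)=\frac{(q-1)^kq^{-k^2/2}}{m_1!\,m_2!\cdots}\det\left[\frac1{q^{\la_i}w_i-w_j}\right]_{i,j=1}^\ell\prod_{j=1}^\ell w_j^{\la_j}q^{\la_j^2/2}\frac{dw_j}{2\pi\ii}.
\]

\begin{proposition}
Let $0<|q|<1$ and $|\nu|<1$, and let $\ga_0$ be a sufficiently small circle around $1$. For $F,G\in\Cc^k$,
\begin{equation}\label{strings}
\langle F,G\rangle_\Cc=\sum_{\la\vdash k}\oint_{\ga_0^\ell}\frac{F(\w\circ\la)\,G(\w\circ\la)}{\prod_{j=1}^\ell(w_j;q)_{\la_j}(\nu w_j;q)_{\la_j}}\,d\mathsf m_\la(\w).
\end{equation}
\end{proposition}
\begin{proof}
Let $\ga$ be the circle $|z|=\rho$ with $1<\rho<\min(|q|^{-1},|\nu|^{-1})$, and let $\ga_0$ bound a disc inside the annulus $|q|\rho<|z|<\rho$. Put
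\[
\Phi(\z)=(q-1)^kq^{-\frac{k(k-1)}2}F(\z)G(\z)\prod_{j=1}^k\frac{z_j}{(1-z_j)(1-\nu z_j)}.
\]
By Cauchy's determinant formula,
\[
\prod_{A\ne B}\frac{z_A-z_B}{z_A-qz_B}=(q-1)^kq^{-\frac{k(k-1)}2}z_1\cdots z_k\det\left[\frac1{qz_i-z_j}\right]_{i,j=1}^k.
\]
So, with $d\z$ and $d\w$ normalized as in \S\ref{sec:biorth}, the claim is
\begin{equation}\label{dets}
\frac1{k!}\oint_{\ga^k}\det\left[\frac1{qz_i-z_j}\right]\Phi(\z)\,d\z=\sum_{\la\vdash k}\frac1{m_1!\,m_2!\cdots}\oint_{\ga_0^\ell}\det\left[\frac1{q^{\la_i}w_i-w_j}\right]\Phi(\w\circ\la)\,d\w.
\end{equation}

Fix a term $\sgn(\sigma)\prod_i(qz_i-z_{\sigma(i)})^{-1}$ on the left, and move $z_1,\dots,z_k$ in turn from $\ga$ to $\ga_0$. At each stage the cycles of $\sigma$ are cut into strings
\[
(z_i,z_{\sigma(i)},\dots,z_{\sigma^{a-1}(i)})=(z_i,qz_i,\dots,q^{a-1}z_i),
\]
initially all of length one. Only the first variable of a string, its \emph{head}, is still integrated. The string carries the factor $(q^az_i-z_j)^{-1}$, where $z_j=z_{\sigma^a(i)}$ is the next head along the cycle.

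Consider moving the head $z_j$. For $|z_j|\le\rho$ and $b\ge1$ we have $|q^bz_j|\le|q|\rho$, so $q^bz_j$ meets neither a pole of $\Phi$ nor another head. Hence the only possible pole between $\ga$ and $\ga_0$ comes from the factor $(q^az_i-z_j)^{-1}$ of the preceding string. If $i\ne j$, its residue joins the two strings and contributes a sign $-1$. If $i=j$, there is no pole, because $\Phi$ vanishes at $z_j=0$.

We thus get one integral over $\ga_0^\ell$ for each way of cutting the cycles of $\sigma$ into $\ell$ strings, with every cycle cut at least once. Choosing $\sigma$ and the cuts is the same as choosing a partition of $\{1,\dots,k\}$ into $\ell$ linearly ordered blocks, together with the permutation $\tau$ that sends each block to the next. Since $\sigma$ and $\tau$ have equally many cycles, the total sign is $(-1)^{k-\ell}\sgn(\sigma)=\sgn(\tau)$. As $\Phi$ is symmetric, the sum over $\tau$ gives the integral on the right of \eqref{dets}, where $\la$ lists the block sizes. There are $k!/(m_1!\,m_2!\cdots)$ partitions into linearly ordered blocks of these sizes, and \eqref{dets} follows.
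\end{proof}

\end{document}
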